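\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Direct Determination of the Zak Phase from Atom Numbers in Two Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zak phase of an optical lattice has been measured by interfering atoms that are carried adiabatically across the Brillouin zone. Here we prove that it can be read from the number fluctuations of the gas at rest. One counts the atoms in two adjacent boxes in the bulk and evaluates a contour integral of their joint statistics. For every gapped ground state of a short-range, number-conserving chain, with arbitrary interactions and disorder, the integral equals the many-body Zak phase up to an error exponentially small in the box length. Accuracy $\epsilon$ requires boxes of $O(\log 1/\epsilon)$ cells and $O(\epsilon^{-2})$ images, and both scalings are optimal. For ideal Fermi and Bose gases at any finite temperature, the same integral gives the Zak phase of every isolated band from polynomially many images. For the two dimerizations of the Su-Schrieffer-Heeger model it gives a difference of exactly $\pi$ with boxes of finite length.
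\end{abstract}
\maketitle

The Zak phase~\cite{Zak} fixes the polarization of a one-dimensional insulator and the fractional charge of its edges and domain walls~\cite{VKS,SSH,RM}. Atala \emph{et al.}~\cite{Atala} obtained the difference $0.97(2)\pi$ between the Zak phases of two dimerized lattices by combining Bloch oscillations with Ramsey interferometry. Their method treats the atoms as independent particles in a periodic potential. It needs adiabatic motion, spin coherence, and a change of lattice in the middle of a spin echo. For non-quantized phases it also uses calculated band populations.

Interferometry has since been extended to two dimensions and to Wilson lines~\cite{Duca,Li}, and proposed for interacting systems~\cite{Grusdt}. Its adiabatic error can be reduced to any fixed inverse power of the duration~\cite{Kiumi}. Other methods reconstruct single-particle Bloch states~\cite{Flaschner,Huang} or detect invariants quantized by a symmetry~\cite{Meier,Elben}. The standard static method for a general insulator is Resta's~\cite{Resta}. It takes the phase of $\la e^{2\pi iX/M}\ra$, where $X$ is the sum of all positions in a system of $M$ cells, and its error is a power of $1/M$. Its thermal version, the ensemble geometric phase, has a signal that is exponentially small in $M$~\cite{Bardyn}, and is topologically trivial for Gaussian states of bosons~\cite{Mink}.

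Here we show that two integers per image suffice, namely the atom numbers in two short neighboring boxes. They give the Zak phase of a single lattice, quantized or not, with no driving and no assumed symmetry beyond number conservation. The finite-size error is exponentially small, and at finite temperature the number of images is polynomial in the inverse accuracy. The work is theoretical, and the proofs are in the Supplementary Information.

We consider a ring of $M$ unit cells with Hamiltonian
\begin{equation}
H=\sum_x h_x,\qquad \|h_x\|\le J_0 .\label{H}
\end{equation}
The term $h_x$ acts on cells $x$ and $x+1$, which form bond $x$, and conserves the atom number. Each cell has a finite-dimensional state space and holds $n_x\le q$ bosons or fermions. The terms, which include the chemical potential, are otherwise arbitrary. Any finite range is covered by grouping cells.

Let $H_x(\theta)$ be the Hamiltonian in which the single term $h_x$ is replaced by $e^{-i\theta n_{x+1}}h_xe^{i\theta n_{x+1}}$. We assume that it has a unique ground state and a gap of at least $g$ for every twist $\theta$. The many-body Zak phase $\varphi_x$ is the Berry phase of this state for $\theta:0\to2\pi$~\cite{OM,Hatsugai,WO}. For filled Bloch bands it is the Zak phase with all orbitals placed at the origin of their cell~\cite{Rhim}. Section~S.I gives the conversion to the convention of Ref.~\cite{Atala}.

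Take the boxes $L=\{-\ell+1,\dots,0\}$ and $R=\{1,\dots,\ell\}$, with $M\ge3\ell$. Each image yields their atom numbers $N_L$ and $N_R$. With $N=N_L+N_R$ we define
\begin{equation}
\Phi(r)=\int_0^{2\pi}\frac{\la N_R\,z^{N}\ra}{\la z^{N}\ra}\,dt,\qquad z=re^{it}.\label{Phi}
\end{equation}
This number is real. The radius $r$ is chosen in the data analysis, guided by the contrast
\[
\kappa(r)=\min_{|z|=r}\frac{|\la z^N\ra|}{\la r^N\ra}.
\]

\emph{Theorem 1 (ground states).} There are positive constants $C,c,s_0,\kappa_0$, depending only on $q,J_0,g$, such that in the ground state of $H$
\begin{equation}
\big|e^{i\Phi(r)}-e^{i\varphi_0}\big|\le \frac{Ce^{-c\ell}}{\kappa(r)^2}\label{thm1}
\end{equation}
whenever $|\ln r|\le s_0$ and $\kappa(r)>0$. Some radius in this range has $\kappa(r)\ge\kappa_0$. Sample averages in Eq.~(\ref{Phi}), taken at the radius of largest sample contrast in this range, give $\varphi_0$ to accuracy $\epsilon$ with probability at least $2/3$ from $\ell=O(\log1/\epsilon)$ and $O(\epsilon^{-2})$ images.

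A chain of isolated dimers shows the mechanism. Let each bond carry one atom, which is on the right of the bond ($B_x=1$) with probability $p$ and on the left ($B_x=0$) otherwise. This is the Rice-Mele model without intracell tunneling, and $\varphi_0=2\pi p$. Here $N_R=\ell+B_0-B_\ell$ and $N=2\ell+B_{-\ell}-B_\ell$, so the mean counts are integers and say nothing about $p$. The integrand of Eq.~(\ref{Phi}), however, is
\[
\ell+p-\frac{p}{p+(1-p)z}.
\]
The last term comes from the outer boundary and averages to an integer on any circle that avoids its pole. Only the central bond contributes a fraction, and $\Phi=2\pi p$ modulo $2\pi$. We show that the counting statistics of every gapped chain factorizes in this way.

For the same chain, Resta's expectation value is $\pm(1-p+pe^{2\pi i/M})^M$. Its phase has the leading error $-(2\pi)^3p(1-p)(1-2p)/6M^2$, so that estimator generically needs of order $\epsilon^{-1/2}$ cells.

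We next turn to thermal clouds. Consider ideal fermions ($\sigma=1$) or bosons ($\sigma=-1$) in the grand-canonical state with occupations $n(E)=1/(e^{\beta(E-\mu)}+\sigma)$, where $0<\beta<\infty$. The one-particle Hamiltonian $\mathsf h$ has $q$ orbitals per cell, couples neighboring cells, and has its spectrum in $[0,J_0]$. It may be disordered. The chemical potential is negative for bosons and arbitrary for fermions. Suppose that $(E-g,E+g)\subset[0,J_0]$ is free of levels for every twist. Let $\varphi_0$ be the Zak phase of the Slater determinant of all levels below $E$. The integrand of Eq.~(\ref{Phi}) is now a rational function of $z$, and for bosons we use this function also where the series diverge.

\emph{Theorem 2 (thermal gases).} There are energies $E_1,\dots,E_{2\nu+1}$ in the gap and constants $C,c>0$, all fixed by $q,J_0,E,g,\beta,\mu$ alone, such that
\begin{equation}
\big|e^{i\sigma\Phi(r_j)}-e^{i\varphi_0}\big|\le Ce^{-c\ell},\qquad r_j=e^{\beta(E_j-\mu)},\label{thm2}
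\end{equation}
for a majority of the indices $j$. Accuracy $\epsilon$ is reached with probability at least $2/3$ from $\ell=O(\log1/\epsilon)$ and $\epsilon^{-O(1)}$ images.

The radius thus selects a gap. Subtracting the results for the gaps above and below a band gives the Zak phase of that band, even if it is only weakly populated. Temperature affects the required box length and number of images, but leaves no residual bias.

If the joint distribution is symmetric under $N_L\leftrightarrow N_R$, then $\la N_Rz^N\ra=\frac12z\partial_z\la z^N\ra$. The argument principle then makes $\Phi$ an exact multiple of $\pi$, for any state and box length. The Su-Schrieffer-Heeger model has this symmetry. Once the bound in Eq.~(\ref{thm1}) or (\ref{thm2}) is below $2$, its two dimerizations therefore give
\[
\Phi^{D1}=0,\qquad \Phi^{D2}=\pi\pmod{2\pi}
\]
with no finite-size correction. Their difference is the quantity measured in Ref.~\cite{Atala}.

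Uniform detection loss introduces no bias either. The integral in Eq.~(\ref{Phi}) is $-i\oint\partial_{z_R}\ln\la z_L^{N_L}z_R^{N_R}\ra\,dz$, evaluated at $z_L=z_R=z$. Detecting each atom independently with probability $\eta_d$ amounts to the substitution $z\to1-\eta_d+\eta_dz$ in both variables. The integral is unchanged if the contour is mapped accordingly.

\emph{Theorem 3 (limits).} Over the class of chains in Theorem~1: (a) no measurement on $L\cup R$, on any number of copies, attains accuracy $\epsilon$ unless $\ell=\Omega(\log1/\epsilon)$; (b) any measurement needs $\Omega(\epsilon^{-2})$ copies of the ground state; (c) the number distributions of single boxes of whole cells do not determine $\varphi_0$; (d) with interactions, the joint distribution of all site occupations at a given positive temperature does not determine $\varphi_0$.

Part (d) shows that interactions and temperature cannot both be arbitrary in a counting method.

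The closest earlier results express the Berry phase through the entanglement spectrum of a single cut~\cite{RH,ZMP,OTH}. They require the charge-resolved Schmidt decomposition of a half-chain, or an assignment of one-particle entanglement modes to an edge. For free fermions, the entanglement spectrum of one region follows from its counting statistics~\cite{KL,Song}, which has been proposed as a probe of topological Gaussian mixed states~\cite{Mao}. By part (c), one region does not give the Zak phase in general. The new step is to use a second box and a closed contour, which reduce the outer boundaries to an integer. Our proof uses the dressed charge operators of Hastings and of Bachmann \emph{et al.}~\cite{Hastings,BBDF}. Separating independent fluctuations by a logarithmic derivative is a device from statistics associated with Kotlarski~\cite{Kotlarski}.

In conclusion, the Zak phase is a function of the joint distribution of two atom numbers, up to an exponentially small error. This holds for interacting and disordered ground states and for all isolated bands of ideal thermal gases. The method requires number-resolved detection and sharp box boundaries, and our proofs are for tight-binding models. We have not optimized the constants, nor the degree of the polynomial in Theorem~2, which depends on the temperature and the gap.

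\section*{Supplementary Information}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

Throughout, $C$ and $c$ are positive constants that depend only on the parameters listed in the relevant theorem, and never on $\ell$ or $M$. We write $a\simeq b$ for $\|a-b\|\le Ce^{-c\ell}$. Powers of $\ell$ are absorbed by decreasing $c$. We may take $\ell$ large, since Eqs.~(\ref{thm1}) and (\ref{thm2}) otherwise hold by increasing $C$.

\section*{S.I. Twisted rings and the Zak phase of Bloch bands}

For a periodic lattice of unit spacing, choose Bloch vectors with $u_{k+2\pi}=u_k$. With a twist on bond $0$, the orbitals of a band are $e^{ikx}u_k/\sqrt M$, where $x=1,\dots,M$ and $k=(2\pi j+\theta)/M$. The Berry connection of their Slater determinant integrates to
\[
i\int_0^{2\pi}\la u_k|\partial_ku_k\ra\,dk-\pi(M+1).
\]
At $\theta=2\pi$ the orbitals are cyclically permuted, and the sign $(-1)^{M-1}$ cancels the second term. Hence $\varphi_0$ is the first term. For several bands one sums over a smooth periodic orthonormal frame.

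Reference~\cite{Atala} uses the vectors $e^{-ikx_\alpha}u_k(\alpha)$, where $x_\alpha$ is the position of orbital $\alpha$ in the cell. Therefore
\begin{equation}
\varphi_{\rm Zak}=\varphi_0+2\pi\sum_\alpha x_\alpha\bar n_\alpha ,\label{conv}
\end{equation}
with $\bar n_\alpha$ the occupation of the orbital in the filled band. In the Su-Schrieffer-Heeger model the last term is $\pi/2$, so $\varphi_0=0,\pi$ correspond to the values $\pm\pi/2$ of Ref.~\cite{Atala}.

\section*{S.II. Factorization of the counting statistics}

Let $\Psi$ be the ground state, shift its energy to zero, and write $\delta A=A-\la A\ra$. We use two published results, applied only to number-conserving operators.

(i) The Lieb-Robinson bound~\cite{LR,NS}. Let $A$ act on one bond. Restricting $H$ to the $m$ cells on either side of that bond changes $A(t)=e^{iHt}Ae^{-iHt}$ by at most $C\|A\|e^{v|t|-m}$, where $v$ depends only on $J_0$.

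(ii) Exponential clustering~\cite{HK,NS}. If $A$ and $B$ act on sets $X$ and $Y$ at distance $d$, then
\[
|\la AB\ra-\la A\ra\la B\ra|\le C|X||Y|\,\|A\|\|B\|\,e^{-cd}.
\]

\subsection*{Dressed atom numbers}

We label the cuts at bonds $-\ell,0,\ell$ by $-,0,+$ and set $m=\lfloor\ell/4\rfloor$. The currents $j_x=i[h_x,n_{x+1}]$ satisfy $i[H,N_R]=j_0-j_+$. Let $w$ be the centered Gaussian density of variance $\tau^2=m/2v^2$. Following Refs.~\cite{Hastings,BBDF}, define
\[
\tilde K_x=-\int dt\,w(t)\int_0^t j_x(s)\,ds .
\]
Then $N_R-\tilde K_0+\tilde K_+=\int w(t)N_R(t)\,dt$. By the gap, this operator maps $\Psi$ to $\la N_R\ra\Psi$ up to a vector of norm at most $q\ell e^{-g^2\tau^2/2}$.

Let $K_x$ be defined like $\tilde K_x$, but with the dynamics restricted to the cells $x-m+1,\dots,x+m$. By (i), the change is at most $C\tau e^{v^2\tau^2-m}\simeq0$. The operator $K_x$ is Hermitian, conserves the number, and has norm at most $C\sqrt\ell$. Treating $L$ in the same way, we obtain
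\begin{equation}
\begin{aligned}
A_L\Psi&\simeq0,& A_L&=\delta N_L-K_-+K_0,\\
A_R\Psi&\simeq0,& A_R&=\delta N_R-K_0+K_+ .
\end{aligned}\label{dressed}
\end{equation}
These relations imply $\la K_-\ra\simeq\la K_0\ra\simeq\la K_+\ra$. We may therefore subtract the means and assume $\la K_x\ra=0$.

\subsection*{One factor for each cut}

Let $Q_x=n_{x+1}+\dots+n_{x+m}$, and define
\[
V_x(\theta)=e^{-i\theta Q_x}e^{i\theta(Q_x-K_x)},\qquad \chi_x(\theta)=\la V_x(\theta)\ra .
\]
The supports of the three $V_x$ are at least $\ell/2$ apart. Also $\chi_x(0)=1$ and $\chi_x'(0)=-i\la K_x\ra=0$.

Each of $N_L-Q_-+Q_0$ and $N_R-Q_0+Q_+$ counts the atoms in an interval that either contains or avoids the support of each $K_x$. Both thus commute with all $K_x$ and $Q_x$, which gives the exact identity
\begin{multline*}
e^{i(\theta_L\delta N_L+\theta_R\delta N_R)}e^{-i(\theta_LA_L+\theta_RA_R)}\\
=V_-(-\theta_L)V_0(\theta_L-\theta_R)V_+(\theta_R).
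\end{multline*}

Take complex angles with $|\mathrm{Re}\,\theta_{L,R}|\le7$ and $|\mathrm{Im}\,\theta_{L,R}|\le2s_0$. The Hermitian part of every exponent above has norm at most $Cs_0\ell$, so every exponential has norm at most $e^{Cs_0\ell}$. We fix $s_0$ so small that the finitely many such factors met below leave all errors exponentially small. Using $(e^{-iA}-1)\Psi=-i\int_0^1e^{-itA}A\Psi\,dt$ and Eq.~(\ref{dressed}), we find
\begin{multline}
e^{i(\theta_L\delta N_L+\theta_R\delta N_R)}\Psi\\
\simeq V_-(-\theta_L)V_0(\theta_L-\theta_R)V_+(\theta_R)\Psi .\label{vec}
\end{multline}
Two applications of (ii) now give
\begin{align}
F(\theta_L,\theta_R)&:=\la e^{i(\theta_L\delta N_L+\theta_R\delta N_R)}\ra\nonumber\\
&\simeq\chi_-(-\theta_L)\,\chi_0(\theta_L-\theta_R)\,\chi_+(\theta_R).\label{fact}
\end{align}

\section*{S.III. Extracting the Zak phase}

\subsection*{The central factor}

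We first show that
\begin{equation}
\chi_0(\pm2\pi)\simeq e^{\pm i\varphi_0}.\label{berry}
\end{equation}
Let $\theta\in[-2\pi,2\pi]$ and $U=V_0(\theta)V_+(-\theta)$. Conjugation by $e^{-i\theta N_R}$ twists bond $0$ by $\theta$ and bond $\ell$ by $-\theta$. Hence
\[
U^\dagger e^{-i\theta N_R}He^{i\theta N_R}U=H+D,\qquad D=D_0+D_+ ,
\]
where $D_0=V_0(\theta)^\dagger H_0(\theta)V_0(\theta)-H$, and $D_+$ is its analog at bond $\ell$ with angle $-\theta$. Each acts within $m+1$ cells of its cut and has norm at most $C\ell$.

The vector $\Psi'=U^\dagger e^{-i\theta\delta N_R}\Psi$ satisfies $(H+D)\Psi'=0$ exactly, and $\Psi'\simeq\Psi$ by Eq.~(\ref{vec}). Since $H\Psi=0$ and $\|[H,D]\|\le C\ell^2$,
\[
\|D\Psi\|^2\simeq\la D\Psi|D\Psi'\ra=-\la[H,D]\Psi|\Psi'-\Psi\ra\simeq0 .
\]
By (ii), the variances of $D_0$ and $D_+$ add up to that of $D$ within an exponentially small error. Each is therefore $\simeq0$.

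The variance of $D_0$ in $\Psi$ equals that of $H_0(\theta)$ in $\psi(\theta)=V_0(\theta)\Psi$. Let $\Omega(\theta)$ be the parallel-transported ground state of $H_0(\theta)$, with $\Omega(0)=\Psi$, and let $a=\la\Omega|\psi\ra$. The variance is at least $g^2|a|^2(1-|a|^2)$. Because $a$ is continuous and $a(0)=1$, we get $|a|\simeq1$ and $\psi\simeq a\Omega$.

To fix the phase of $a$, note that
\begin{align*}
\la\psi|\partial_\theta\psi\ra&=-i\la e^{-i\theta(Q_0-K_0)}K_0e^{i\theta(Q_0-K_0)}\ra\\
&=-i\la e^{-i\theta A_R}K_0e^{i\theta A_R}\ra\simeq-i\la K_0\ra=0 .
\end{align*}
The second equality holds because $A_R-(Q_0-K_0)$ commutes with $Q_0$ and $K_0$. Moreover $\|\partial_\theta\psi\|\le\|K_0\|$ and $\|\partial_\theta\Omega\|\le qJ_0/g$. Hence
\[
\partial_\theta a\simeq a\la\partial_\theta\Omega|\Omega\ra+a\la\psi|\partial_\theta\psi\ra\simeq0 ,
\]
and $\psi\simeq\Omega$. Since $\Omega(\pm2\pi)=e^{\pm i\varphi_0}\Psi$, Eq.~(\ref{berry}) follows.

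The same argument applies at bond $\ell$. Equation~(\ref{fact}) at $(0,2\pi)$ then gives $e^{2\pi i\la N_R\ra}\simeq e^{i(\varphi_0-\varphi_\ell)}$. This is the known relation between the Zak phases on the two sides of a domain wall and its charge~\cite{VKS,BBDF}.

\subsection*{The contour integral}

Put $\theta=t-i\ln r$, so that $z=e^{i\theta}$. Jensen's inequality gives $\la r^{\delta N}\ra\ge1$, and so $|F(\theta,\theta)|\ge\kappa(r)$. We may assume that $e^{-c\ell}/\kappa(r)^2$ is small, because Eq.~(\ref{thm1}) is trivial otherwise. Let $\approx$ denote equality up to $Ce^{-c\ell}/\kappa(r)^2$.

Both sides of Eq.~(\ref{fact}) are analytic, so Cauchy's estimate allows us to differentiate it in $\theta_R$. With $\chi_0(0)=1$ and $\chi_0'(0)=0$, we obtain
\begin{align*}
\frac{\la N_Rz^N\ra}{\la z^N\ra}&=\la N_R\ra-i\,\frac{\partial_{\theta_R}F(\theta,\theta)}{F(\theta,\theta)}\\
&\approx\la N_R\ra-i\,\frac{\chi_+'(\theta)}{\chi_+(\theta)} .
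\end{align*}
Integration from $\theta_0=-i\ln r$ to $\theta_0+2\pi$ gives
\begin{equation}
e^{i\Phi(r)}\approx e^{2\pi i\la N_R\ra}\,\frac{\chi_+(\theta_0+2\pi)}{\chi_+(\theta_0)} .\label{ratio}
\end{equation}
Since $N_R$ has integer spectrum,
\[
F(\theta_0,\theta_0+2\pi)=e^{-2\pi i\la N_R\ra}F(\theta_0,\theta_0).
\]
Insert Eq.~(\ref{fact}) on both sides and divide by $\chi_-(-\theta_0)\chi_+(\theta_0)$, whose modulus is at least $\kappa(r)/2$. The right side of Eq.~(\ref{ratio}) is then $\approx1/\chi_0(-2\pi)$. With Eq.~(\ref{berry}), this proves Eq.~(\ref{thm1}).

\section*{S.IV. Choice of the radius and number of images}

We first bound the number fluctuations uniformly in $\ell$, by the classical argument that a Poincar\'e inequality implies exponential concentration~\cite{GM}. For real $s$, let $T=e^{s\delta N/2}$ and $B(s)=\la e^{s\delta N}\ra$. The gap gives
\[
g\,[B(s)-B(s/2)^2]\le\la T\Psi|H|T\Psi\ra .
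\]
Because $THT^{-1}$ annihilates $T\Psi$, we may replace $H$ on the right by $H-\frac12(THT^{-1}+T^{-1}HT)$. Only the two boundary bonds contribute to this operator. Its norm is at most $2J_0[\cosh(qs/2)-1]\le J_0q^2s^2/2$ for $q|s|\le2$.

With $b=J_0q^2/2g$ we thus have $(1-bs^2)B(s)\le B(s/2)^2$. Iterating, and using $B(s/2^k)^{2^k}\to1$, we obtain
\begin{equation}
B(s)\le\prod_{k\ge0}\Big(1-\frac{bs^2}{4^k}\Big)^{-2^k}\le e^{4bs^2}\le e^2\label{conc}
\end{equation}
for $|s|\le s_1=\min\{2/q,(2b)^{-1/2}\}$. The same bound holds for $N_R$. We require $s_0\le s_1/8$.

The function $Z(\theta)=F(\theta,\theta)$ is analytic, is bounded by $e^2$ on $|\mathrm{Im}\,\theta|<s_1$, and has $Z(0)=1$. For all functions with these three properties,
\[
\max_{|s|\le s_0}\ \min_{0\le t\le2\pi}|Z(t+is)|
\]
has a common positive lower bound. Otherwise Montel's theorem would give an analytic limit with value $1$ at the origin and a zero on each of these segments, which contradicts the identity theorem. Since $\la r^{\delta N}\ra\le e^2$, some radius has $\kappa(r)\ge\kappa_0>0$.

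Now take $S$ independent images. Let $\hat Z$ and $\hat Y$ be the sample averages that correspond to $Z$ and to $Y(\theta)=\la\delta N_Re^{i\theta\delta N}\ra$. The integrand formed from the raw counts equals $\la N_R\ra+\hat Y/\hat Z$, so the true means need not be known. By Eq.~(\ref{conc}) and the Cauchy-Schwarz inequality, $\hat Z$ and $\hat Y$ have bounded means and variances at most $C/S$ on $|\mathrm{Im}\,\theta|\le2s_0$.

Cauchy's formula on a surrounding rectangle then bounds the expected maximum of $|\hat Z-Z|+|\hat Y-Y|$ over $0\le\mathrm{Re}\,\theta\le2\pi$, $|\mathrm{Im}\,\theta|\le s_0$ by $C/\sqrt S$. By Markov's inequality, the maximum is at most $3C/\sqrt S$ with probability at least $2/3$. On this event, for $S$ above a constant, the radius of largest sample contrast has $\kappa\ge\kappa_0/2$. The statistical error of $\Phi$ is then $O(S^{-1/2})$. This completes the proof of Theorem~1.

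\section*{S.V. Zak phases of thermal gases}

\subsection*{Exact form of the integral}

Let $\Gamma=n(\mathsf h)$, and let $\Gamma_W$ be its compression to the window $W=L\cup R$. The state of the window is a product of single-mode thermal states in the eigenbasis of $\Gamma_W$~\cite{Peschel}. Only the terms of $N_R$ that are diagonal in this basis contribute to $\la N_Rz^N\ra$. With $1_R$ the projector on $R$, we get
\begin{align}
\la z^N\ra&=\det[1+\sigma(z-1)\Gamma_W]^{\sigma},\label{det}\\
\frac{\la N_Rz^N\ra}{\la z^N\ra}&=\Tr\Big[1_R\,\frac{z\Gamma_W}{1+\sigma(z-1)\Gamma_W}\Big].\label{rat}
\end{align}
An eigenvalue $\lambda_i$ gives a pole at $|z|=(1-\sigma\lambda_i)/\lambda_i$. Its fraction in Eq.~(\ref{rat}) averages to $\sigma$ on circles enclosing the pole, and to zero on smaller circles. For $r=(1-\sigma\lambda)/\lambda$, with $\lambda$ not an eigenvalue, it follows that
\begin{equation}
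\sigma\Phi(r)=2\pi\,\Tr[1_R\,\mathbf 1(\Gamma_W>\lambda)].\label{proj}
\end{equation}
The threshold $\lambda=n(E_j)$ corresponds to $r=r_j$.

\subsection*{Choice of the threshold}

The function $n$ is analytic near $[0,J_0]$, so polynomials approximate it geometrically there. As $\mathsf h^k$ has range $k$, the blocks of $\Gamma$ obey $\|\Gamma_{xy}\|\le Ce^{-c|x-y|}$, with distances taken on the ring. In particular, the part $\Gamma_{W^cW}$ that couples the window to its complement has Hilbert-Schmidt norm at most $C$.

The spectrum of $\Gamma$ avoids the interval from $n(E+g)$ to $n(E-g)$, whose length we call $\omega$. Let $f_i$ be orthonormal eigenvectors of $\Gamma_W$ with eigenvalues $\lambda_i$ in the middle half of this interval. Then
\[
\omega/4\le\|(\Gamma-\lambda_i)f_i\|=\|\Gamma_{W^cW}f_i\| .
\]
Summing the squares shows that there are at most $\nu=\lceil16C^2/\omega^2\rceil$ of them.

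Divide the middle half into $2\nu+1$ equal open intervals, and define $E_j$ by letting $n(E_j)$ be their midpoints. A majority of the intervals contain no eigenvalue. Their midpoints lie at distance at least $\eta=\omega/4(2\nu+1)$ from the spectra of both $\Gamma$ and $\Gamma_W$. Fix such a midpoint $\lambda$, and let $P'=\mathbf 1(\Gamma_W>\lambda)$.

\subsection*{Comparison with the filled bands}

The projector $P=\mathbf 1(\mathsf h<E)=\mathbf 1(\Gamma>\lambda)$ is the correlation matrix of a gapped fermionic ground state with Zak phase $\varphi_0$. Theorem~1 supplies a radius $r'$ for this state with $\kappa(r')\ge\kappa_0$. Put $\lambda'=1/(1+r')$ and $P''=\mathbf 1(P_W>\lambda')$. Equations~(\ref{thm1}) and (\ref{proj}) give
\begin{equation}
e^{2\pi i\Tr[1_RP'']}\simeq e^{i\varphi_0}.\label{zeroT}
\end{equation}
Equation~(\ref{det}) at $z=\pm r'$ shows that each eigenvalue $p_i$ of $P_W$ obeys
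\[
\kappa_0\le\frac{(1+r')|\lambda'-p_i|}{1-p_i+r'p_i},
\]
since all factors of this form are at most one. Thus $\lambda'$ is a constant distance from the spectra of $P_W$ and $P$. It remains to show that $\Tr[1_R(P'-P'')]$ is exponentially close to an integer.

We use the Combes-Thomas estimate~\cite{CT}. If a Hermitian matrix $A$ has exponentially decaying blocks, then so has $(A-\zeta)^{-1}$, uniformly for $\zeta$ at a fixed distance from its spectrum. By contour integration, $P$, $P'$ and $P''$ all have exponentially decaying blocks. Next, integrate the identity
\begin{multline*}
(A_W-\zeta)^{-1}-[(A-\zeta)^{-1}]_W\\
=(A_W-\zeta)^{-1}A_{WW^c}[(A-\zeta)^{-1}]_{W^cW}
\end{multline*}
around the spectrum above the threshold, for $A=\Gamma$ and for $A=P$. The $(x,y)$ blocks of $P'-P_W$ and of $P''-P_W$ are then at most $Ce^{-c(d_x+d_y)}$, where $d_x$ is the distance from $x$ to $W^c$.

Consequently $P'-P''\simeq\Delta_-+\Delta_+$, where $\Delta_\pm$ are the compressions of $P'-P''$ to the outermost $m$ cells at the right and left ends of $W$. Define
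\[
X_\pm=P''\Delta_\pm+\Delta_\pm P''+\Delta_\pm^2-\Delta_\pm .
\]
Both $P'$ and $P''$ are projectors and $\Delta_+\Delta_-=0$, so $X_++X_-\simeq0$. The decay of $P''$ gives $1_RX_+\simeq X_+$ and $1_RX_-\simeq0$. Hence $X_+\simeq0$.

Now $X_+=(P''+\Delta_+)^2-(P''+\Delta_+)$. All $2q\ell$ eigenvalues of $P''+\Delta_+$ are therefore exponentially close to $0$ or $1$. Since $\Tr P''$ is an integer, $\Tr\Delta_+\simeq\Tr[1_R(P'-P'')]$ is exponentially close to an integer. This is a finite version of the index of a pair of projections~\cite{ASS}. With Eqs.~(\ref{proj}) and (\ref{zeroT}), it proves Eq.~(\ref{thm2}).

If $N_R$ is replaced by the occupation of orbital $\alpha$ in cell $1$, the right side of Eq.~(\ref{proj}) becomes $2\pi P'_{\alpha\alpha}\simeq2\pi P_{\alpha\alpha}$. The occupations in Eq.~(\ref{conv}) can thus also be obtained from thermal images.

\subsection*{Number of images}

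We estimate Eq.~(\ref{proj}) from the neighborhood of $z=1$, where the bosonic series also converge. After division by $z$, Eq.~(\ref{rat}) has the expansion
\[
\sum_{k\ge0}(-\sigma)^k(z-1)^ka_k,\qquad a_k=\Tr[1_R\Gamma_W^{k+1}].
\]
Consider the function equal to $0$ on $[0,\lambda-\eta]$ and to $1/x$ on $[\lambda+\eta,n(0)]$. It is analytic near this set, which contains the spectrum of $\Gamma_W$ and has a connected complement in the plane. By the Bernstein-Walsh theorem~\cite{Walsh}, some polynomial $\sum_{k\le\ell}c_kx^k$ approximates it there within $Ce^{-c\ell}$. The polynomial is bounded on a fixed interval, so $|c_k|\le e^{C\ell}$. Thus $\Tr[1_RP']\simeq\sum_kc_ka_k$.

Let $\rho=1/[8+8n(0)]$. On $|z-1|\le2\rho$, Eq.~(\ref{det}) gives $|\la z^N\ra|\ge e^{-C\ell}$ and $\la(1+N^2)|z|^{2N}\ra\le e^{C\ell}$. As in Sec.~S.IV, with probability at least $2/3$ both sample averages are accurate to $e^{C\ell}/\sqrt S$, uniformly on $|z-1|\le\rho$. For $S\ge e^{C\ell}$, with $C$ increased as needed, the same holds for their ratio. By Cauchy's estimate it also holds for $a_0,\dots,a_\ell$, and hence for $\sum_kc_ka_k$.

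Taking $\ell=O(\log1/\epsilon)$ and $S=e^{C\ell}\epsilon^{-2}=\epsilon^{-O(1)}$ makes a majority of the $2\nu+1$ phase estimates accurate to $\epsilon/3$. We output any estimate that lies within $2\epsilon/3$, modulo $2\pi$, of a majority of them. Two majorities intersect, so its error is at most $\epsilon$. This completes the proof of Theorem~2.

\section*{S.VI. Limits of the method}

In all four examples the ring falls into disconnected pieces. The twist can then be removed by a gauge transformation, so the gap does not depend on it. Moreover $\varphi_0/2\pi$ is the mean atom number to the right of bond $0$ in the piece that contains this bond.

\emph{(a) Box length.} Take spinless fermions on the sites of $W$ and on one extra site, either $\ell+1$ or $-\ell$. All other sites are decoupled and have energy $1$. Let the one-particle energy on this segment be $\mathcal E(f)-\|f\|^2/8$, where
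\begin{multline*}
\mathcal E(f)=|f_1-f_0|^2+\sum_{x\ge1}|f_{x+1}-\tfrac12f_x|^2\\
+\sum_{x\le0}|f_{x-1}-\tfrac12f_x|^2
\end{multline*}
and the sums run over links of the segment. The form $\mathcal E$ vanishes on the vector with $f_0=f_1=1$ that halves at each outward step.

On the hyperplane $f_0=-f_1$ we have $|f_1-f_0|^2\ge|f_0|^2+|f_1|^2$. Each half of the segment then contributes at least $\|(1-\mathsf s/2)f\|^2\ge\|f\|^2/4$, where $f$ is restricted to that half and $\mathsf s$ is the outward shift. The second eigenvalue of $\mathcal E$ is thus at least $1/4$. The ground state has one atom, and the gap is $1/8$.

The two choices of extra site give the same reduced state on $W$. That site has weight $u\ge\frac38\,4^{-\ell}$, and the two Zak phases are $\pi(1\pm u)$. Accuracy $\epsilon$ in both chains requires $\epsilon\ge\pi u$, and so $\ell=\Omega(\log1/\epsilon)$.

\emph{(b) Copies.} Take a single dimer on bond $0$, in the state with amplitudes $\sqrt{1-p}$ and $\sqrt p$. The choices $p=1/2$ and $p=1/2+\epsilon$ have Zak phases $2\pi\epsilon$ apart and overlap $1-O(\epsilon^2)$. The trace distance between $S$ copies of the two states is $O(\epsilon\sqrt S)$. Distinguishing them requires $S=\Omega(\epsilon^{-2})$.

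\emph{(c) One box.} In the dimer chain, the cells $x+1,\dots,y$ contain $y-x+B_x-B_y$ atoms. This distribution is the same for $p$ and $1-p$, while the Zak phases are $\pm2\pi p$.

\emph{(d) Interactions at positive temperature.} Put an isolated two-site dimer of spinless fermions on each bond. Choose its one-particle Hamiltonian by
\[
e^{-\beta\mathsf h}=\begin{pmatrix}3&t\\t&2\end{pmatrix},\qquad0\le t\le1,
\]
and choose the interaction so that the doubly occupied dimer has zero energy. The four occupation patterns have Gibbs weights $1,3,2,1$ for every $t$. The ground state has one atom per dimer and a gap of at least $\beta^{-1}\ln(3/2)$. Its Zak phase, $\pi[1-(1+4t^2)^{-1/2}]$, depends on $t$. This completes the proof of Theorem~3.

\end{document}
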